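\documentclass[a4paper,english]{lipics-v2018}
\usepackage{cite,microtype,tikz}
\nolinenumbers
\hideLIPIcs

\title{Two Forbidden Patterns Make Point Subsets Hard to Find}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{}
\newcommand{\Wone}{\mathrm{W}[1]}

\begin{document}
\maketitle

\begin{abstract}
Eppstein and Lokshtanov showed that, for a property of planar point sets defined by three forbidden order types, finding $k$ points with the property among $n$ given points is $\Wone$-complete and has no $n^{o(k/\log k)}$-time algorithm under the exponential time hypothesis. We give a short proof of the same bounds using only two forbidden patterns, the fewest possible unless $\mathrm{FPT}=\Wone$. Our reduction from subgraph isomorphism builds one point set from the pattern graph, and uses the host graph only to list small displacements of its points. We also apply this method to the original three patterns.
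\end{abstract}

\section{Introduction}

This paper revisits the hardness of finding a subset of a planar point set that avoids a fixed list of patterns.

The \emph{order type} of a point set records, for each ordered triple, whether it turns left, turns right, or is collinear. For a set that does not lie on one line, it also determines betweenness and containment in convex hulls. A \emph{copy} of a pattern is a subset with the same order type as the pattern. Containing no copy of any pattern from a given list is a \emph{hereditary} property, one that survives the deletion of points.

For hereditary properties of graphs, Khot and Raman~\cite{KR} determined when a $k$-vertex induced subgraph with the property can be found in fixed-parameter tractable time. Eppstein asked whether the problem for point sets is always tractable when the list of patterns is finite~\cite[Open Problem 7.6]{E}. Eppstein and Lokshtanov~\cite{EL} proved that it is tractable for one pattern. Their main theorem is that it is hard for a list of three patterns, whose avoiders they call \emph{compliant}. We know of no later proof of this theorem. We prove the following:
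\begin{itemize}
\item There is a property with two forbidden patterns for which finding a $k$-point subset is $\Wone$-complete and, under the exponential time hypothesis (ETH), cannot be done in time $f(k)\,n^{o(k/\log k)}$ for any computable $f$ (Section~\ref{sec:hard}).
\item The same holds for compliant subsets (Section~\ref{sec:compliant}).
\end{itemize}
In both cases the hard inputs have integer coordinates of polynomial magnitude.

Several ideas come from~\cite{EL}. These are the reduction from partitioned subgraph isomorphism, the use of a horizontal row with two guards for each vertex and edge, the counting argument based on four-point lines, and the encoding of incidence by collinearity. There, points for the whole host graph are placed greedily, at several interdependent scales, to form a structure with nine defining conditions. Here we construct only the shape of a solution, which does not depend on the host graph, and then replace some of its points by tiny clusters. The intended solutions all have the order type of this one shape, and collinearities among the other cluster points never have to be controlled. Our two patterns also remove the need to limit a solution to one point per cluster, and the case analysis of accidental copies.

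\section{A hard property}
\label{sec:hard}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.7cm,y=0.5cm]
\draw (-4,2)--(-2.2,2);
\foreach \x in {-4,-3.4,-2.8,-2.2} \fill (\x,2) circle (2pt);
\fill[black!12] (-1,-1)--(1,-1)--(1,2)--cycle;
\draw (-1,-1)--(3,5) (1,-1)--(1,5);
\foreach \x/\y in {-1/-1,1/-1,1/2,1/5,3/5} \fill (\x,\y) circle (2pt);
\foreach \x/\y in {0/0,0.3/-0.15,0.6/0} \draw[fill=white] (\x,\y) circle (2pt);
\end{tikzpicture}
\caption{The patterns $L_4$ and $X$. The pocket is shaded, and the bend in the three white points is exaggerated.}
\label{fig:patterns}
\end{figure}

Our first pattern, $L_4$, is four collinear points. For the second, let
\[
F=\{(-1,-1),\ (1,-1),\ (1,2),\ (1,5),\ (3,5)\}.
\]
These are the corners and the center of a parallelogram. Call the open triangle spanned by the first three points the \emph{pocket}. The pattern $X$ consists of $F$ and the points $(0,0)$, $(\frac14,-\frac1{100})$, $(\frac12,0)$, which lie in the pocket and make a left turn (Figure~\ref{fig:patterns}). A point set is \emph{orderly} if it contains no copy of $L_4$ or $X$.

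\subparagraph*{Subgraph isomorphism.}
In \emph{partitioned subgraph isomorphism} we are given a pattern graph $G$, with $m$ edges and no isolated vertices, and a host graph $H$, whose $h$ vertices are colored by vertices of $G$. We must select one host vertex of each color so that adjacent colors receive adjacent vertices. This problem is $\Wone$-hard with parameter $m$, even for complete $G$~\cite{FHRV}. Marx proved that under ETH it has no $f(m)\,h^{o(m/\log m)}$-time algorithm for any computable $f$~\cite{M,KMPS}.

We discard host edges that do not join adjacent colors, so that each host edge is colored by an edge of $G$. Subdividing every edge of both graphs then preserves the answer, doubles $m$, and at most squares $h$. We may therefore assume that $G$ is bipartite, with sides $U$ and $V$, and has no cycle shorter than six. We write its edges as $uv$ with $u\in U$ and $v\in V$, and let $I$ be the set of all its vertices and edges.

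Fix $\lambda\in\{\frac12,\frac23\}$, and write $a*c=(1-\lambda)a+\lambda c$ for numbers or points $a$ and $c$. In this section $\lambda=\frac12$; the other value is needed only in Section~\ref{sec:compliant}. Give the $j$th host vertex the label $6j$ if its color is in $U$, and $6hj$ if its color is in $V$. Give each host edge the label $a*c$, where $a$ and $c$ are the labels of its ends with colors in $U$ and $V$. For $i\in I$, let $A_i$ be the set of labels of the host vertices or edges of color $i$. A choice of numbers $t_i\in A_i$ is \emph{consistent} if $t_{uv}=t_u*t_v$ for every edge $uv$ of $G$.

\begin{lemma}
\label{lem:labels}
The instance $(G,H)$ is solvable if and only if a consistent choice exists.
\end{lemma}

\begin{proof}
The labels of a solution are consistent. Conversely, $6j*6hj'=6\bigl((1-\lambda)j+\lambda hj'\bigr)$ determines $j,j'\in\{1,\dots,h\}$ like the digits of a two-digit number, because $\lambda\ge1-\lambda$. So in a consistent choice, the host edge labeled $t_{uv}$ joins the vertices labeled $t_u$ and $t_v$.
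\end{proof}

\subparagraph*{Scaffolds.}
A \emph{scaffold} is a finite set $K$ of rational points, some of which are called \emph{sites}, with the following properties:
\begin{itemize}
\item The horizontal line through each site, its \emph{row}, contains exactly two other points of $K$. These are its \emph{guards}, and they are not sites.
\item Every collinear triple that includes a site either lies on a row or is a \emph{link}, a triple of sites $(a,b,c)$ with $b=a*c$.
\end{itemize}
Suppose each site has a list of integers of magnitude at most $T$. Scale $K$ so that its coordinates are integers, of magnitude at most $C$, and let $\varepsilon=1/(7CT)$. The \emph{expansion} of $K$ replaces each site $s$ by its \emph{candidates} $s+(\varepsilon t,0)$, one for each \emph{value} $t$ in its list.

\begin{lemma}
\label{lem:expand}
Every expansion of a scaffold $K$ has the following properties.
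\begin{itemize}
\item[(a)] Replacing sites by candidates preserves the orientation of every non-collinear triple.
\item[(b)] If a link $(a,b,c)$ is replaced by candidates with values $t_a,t_b,t_c$, then the middle candidate is left of, on, or right of the line through the other two according as $t_b$ is less than, equal to, or greater than $t_a*t_c$.
\item[(c)] If every site is replaced by one candidate, with $t_b=t_a*t_c$ on every link, the result has the order type of $K$.
\item[(d)] A $|K|$-point subset of the expansion with no copy of $L_4$ contains all points off the rows, and exactly three points on each row, including at least one candidate.
\end{itemize}
\end{lemma}

\begin{proof}
The orientation of a non-collinear triple is the sign of the nonzero integer $x_1(y_2-y_3)+x_2(y_3-y_1)+x_3(y_1-y_2)$. This changes by at most $6C\varepsilon T<1$, proving~(a). The line through the outer candidates meets the row of $b$ at $b+(\varepsilon(t_a*t_c),0)$, proving~(b). These two parts give~(c), since candidates stay on their rows. For~(d), the subset has at most three points on each row, and $|K|$ is three times the number of rows plus the number of points off them. Only two points on each row are guards.
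\end{proof}

We use two standard ways of avoiding accidental collinearities.
\begin{itemize}
\item \emph{Generic projection.} Given a finite set in $\mathbb{Q}^d$, a dense set of rational linear maps to the plane give its points distinct heights and keep its non-collinear triples non-collinear. Indeed, each possible failure is the vanishing of a nonzero polynomial in the entries of the map.
\item \emph{Generic translation.} Given two finite planar sets, there are arbitrarily short rational translations of the second after which they are disjoint and no collinear triple meets both. Indeed, each possible failure confines the translation vector to a line.
\end{itemize}

\subparagraph*{The reduction.}
A \emph{cross} is an orientation-preserving affine image of $F$. It \emph{holds} a triple $(a,b,c)$ if these are the images of three points of the pocket that lie on a horizontal line, in left-to-right order. In that case the eight points agree with $X$ on the orientation of every triple other than $(a,b,c)$. To see this, note that no line through two points of $F$ meets the pocket. Moreover, every horizontal line through the pocket, like every line through two points of $X\setminus F$, passes above the two lowest points of $F$ and below the other three.

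We build a scaffold $K$ from $G$ in three steps.
\begin{enumerate}
\item Take a unit vector $s_w\in\mathbb{Q}^{U\cup V}$ for each vertex $w$, and the midpoint $s_{uv}=s_u*s_v$ for each edge $uv$. These are the corners and some edge midpoints of a simplex, so their only collinear triples are the links $(s_u,s_{uv},s_v)$. Project them generically to the plane. They are the sites.
\item Add two guards to the right of each site. Place them one at a time, avoiding the non-horizontal lines spanned by earlier points.
\item For each of the $2m$ triples $(s_u,s_{uv},s_v)$ and $(s_v,s_{uv},s_u)$ in turn, add a long thin cross that holds it, as follows. Choose positively oriented affine coordinates in which the triple is $(-1,0),(0,0),(1,0)$. No other earlier point is on the $x$-axis. Take the image of $F$ under $(x,y)\mapsto(Rx,\delta y)$. For large $R$, it holds the triple, and its five points lie outside the convex hull of the earlier points. For small $\delta>0$, its own convex hull contains no earlier point except the triple. These three conditions survive a short translation, so we translate the cross generically.
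\end{enumerate}

\begin{lemma}
\label{lem:orderly}
The scaffold $K$ is orderly.
\end{lemma}

\begin{proof}
Its only collinear triples are the rows, the links, and the diagonals of the added crosses. No two of them share two points, so there is no $L_4$. The middle point of a row is a guard, and the middle point of a link is the site of that link's edge. Hence two triples have the same middle point only if they are the diagonals of one added cross.

In a copy of $X$, the set $F$ must therefore correspond to an added cross, and the other three points must lie in its convex hull. By Step~3, the only other points of $K$ in that hull are the three that the cross holds. They are collinear, whereas the points of $X\setminus F$ are not.
\end{proof}

Let $P$ be the expansion of $K$ in which $s_i$ has the list $A_i$, and let $k=|K|$.

\begin{lemma}
\label{lem:correct}
The set $P$ has an orderly $k$-point subset if and only if a consistent choice exists.
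\end{lemma}

\begin{proof}
Given a consistent choice, replace each $s_i$ by its candidate of value $t_i$. By Lemma~\ref{lem:expand}(c) the result has the order type of $K$, so it is orderly.

Conversely, by Lemma~\ref{lem:expand}(d), an orderly $k$-point subset contains every cross and some candidate for every site. Pick one such candidate per site. If the picks for a link were not collinear, then they would make a left turn when read in one of the two directions. By Lemma~\ref{lem:expand}(a), they would form a copy of $X$ with the cross that holds the link in that direction. So the picks for every link are collinear, and by Lemma~\ref{lem:expand}(b) their values are consistent.
\end{proof}

\begin{theorem}
\label{thm:orderly}
Deciding whether $n$ points in the plane have an orderly $k$-point subset is $\Wone$-complete. Under ETH it cannot be done in time $f(k)\,n^{o(k/\log k)}$ for any computable $f$. Both claims hold for inputs with integer coordinates of magnitude $n^{O(1)}$.
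\end{theorem}

\begin{proof}
We have $k=\Theta(m)$ and $n=O(m+h^2)$. The scaffold is computed from $G$ alone, so the reduction takes time $g(m)\,h^{O(1)}$ for a computable $g$. By Lemmas~\ref{lem:labels} and~\ref{lem:correct}, both hardness claims transfer from partitioned subgraph isomorphism.

Scaling $P$ by $1/\varepsilon$ gives integer coordinates of magnitude $O(C^2h^2)$. Since $C$ depends only on $G$, we may first add isolated vertices to $H$ until $h\ge C$. This affects only the function of $m$ in the time bounds, and makes the magnitude $O(n^4)$, because $n\ge h$.

For membership, take a Boolean variable for each point and, for each copy of a forbidden pattern, a clause saying that one of its points is omitted. Finding a satisfying assignment with exactly $k$ true variables, for clauses of bounded size, is in $\Wone$~\cite{DF}.
\end{proof}

\section{Compliant subsets}
\label{sec:compliant}

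We now construct a scaffold for the patterns of~\cite{EL}. A set is compliant if it avoids $L_4$ and two patterns $M$ and $B$ of the following forms.\footnote{The patterns are specified in~\cite{EL} by a drawing. The conditions here are ones that the definition of a ``yard'' in that paper imposes on their occurrences. Our proof covers every $M$ and $B$ that meet these conditions.}
\begin{itemize}
\item $M$ consists of a complete quadrilateral $Q$ (the six crossing points of four lines) and two extra points interior to its convex hull. It has only the four collinear triples of $Q$, and no line spanned by $Q$ separates the extra points. After a perturbation and an affine map, we may assume that $M$ is rational and that the extra points have the same height.
\item $B$ is a \emph{broken grid}. This has points $\ell_j,\mu_j,r_j$, from left to right, on each of three horizontal lines $j=1,2,3$, from top to bottom. The $\ell_j$ are collinear, the $r_j$ are collinear, and there are only these five collinear triples. Each line through two of the $\mu_j$ separates the points $\ell_j$ from the points $r_j$.
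\end{itemize}
The order type of a broken grid is determined by its \emph{bend}, the side of $\mu_1\mu_3$ containing $\mu_2$, and its \emph{quadrant}, the position (left, right, top, or bottom) of $\mu_2$ relative to the diagonals $\ell_1r_3$ and $\ell_3r_1$. For the definition fixes the orientation of any other triple with two points in one row or column. Each remaining triple has the form $\ell_i\mu_1r_j$ or $\ell_i\mu_3r_j$, and the segment $\ell_ir_j$ crosses $\mu_1\mu_2$ below $\mu_1$ or crosses $\mu_2\mu_3$ above $\mu_3$, respectively.

As in~\cite{EL}, we use $M$ to allow only one candidate per row, and $B$ to test links. In~\cite[Lemma~1]{EL} the two bends are identified by a half-turn. But a half-turn also reverses the quadrant, so we can rely on $B$ for only one inequality per link. We recover equality by the familiar device of a cycle of inequalities.

Take $\lambda=\frac12$ if the quadrant of $B$ is left or right, and $\lambda=\frac23$ otherwise. We again build a scaffold $K$ in three steps.

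\subparagraph*{Sites.}
Each $i\in I$ has five sites $p_i^+,p_i^-,q_i^+,q_i^-,z_i$. For each sign, each edge $e=uv$, and each vertex $w$, there are links
\[
(p_u^\pm,p_e^\pm,p_v^\pm),\qquad (q_w^\pm,p_w^\pm,z_w),\qquad (p_e^\pm,q_e^\pm,z_e).
\]
Start with distinct unit vectors for all $p_w^\pm$ and $z_i$, and let the link equations determine the other sites. There are no further collinear triples. Indeed, the $z_i$-coordinate is $1$ at $z_i$, has one other nonzero value at both $q_i^+$ and $q_i^-$, and is zero elsewhere. A coordinate is constant or injective along a line, so a collinear triple using one of these three sites is $\{z_i,q_i^\pm,p_i^\pm\}$. The other sites are corners of a simplex and points on distinct edges of it.

Project generically, sending $p_u^\pm$ near $\pm(1,2)$ for $u\in U$, sending $p_v^\pm$ near $\pm(1,1)$ for $v\in V$, and sending each $z_i$ near the origin. Then a positive link $(a,b,c)$ has $x_b>0$ and $y_a>y_c$, and a negative link has the reverse inequalities. Shift all sites slightly to the right so that $x_b\ne x_a+x_c$ for all sites $a,b,c$.

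\subparagraph*{Guards.}
Give the site $(x,y)$ the guards $(2x-D,y)$ and $(2x+D,y)$, for a large $D$. The left guards, the sites, and the right guards form three affinely equivalent \emph{layers}. For large $D$, a line through two points of one layer misses the other layers. The orientation determinant of the left guard of $a$, the site $b$, and the right guard of $c$ has the term $D(y_a+y_c-2y_b)$. When this term vanishes, what remains is $(y_a-y_c)(x_a+x_c-x_b)$, which is zero only if $a=b=c$. So the only collinear triples are the rows and the three copies of each link.

Call the nine points on the rows of a link $(a,b,c)$ its \emph{block}. The diagonals of the block cross at $(x_a+x_c,(y_a+y_c)/2)$. For $\lambda=\frac12$ this point is $(2x_b,y_b)$, so $b$ is in the left quadrant for positive links and the right quadrant for negative links. For $\lambda=\frac23$ and large $D$, it is in the bottom and top quadrants, respectively. Thus $B$ has the quadrant of the links of one sign, and its half-turn, with the opposite bend, has the quadrant of the others. By Lemma~\ref{lem:expand}(a,b), any candidates that form no copy of $B$ with their guards satisfy
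\begin{equation}
\label{eq:signs}
t_b\le t_a*t_c\ \text{ on positive links},\qquad t_b\ge t_a*t_c\ \text{ on negative links},
\end{equation}
or else they satisfy this system with every inequality reversed.

\subparagraph*{Fences.}
Surround each site by a \emph{fence}, a tiny homothetic copy of $Q$ for which the site takes the place of an extra point of $M$. Make the fences small enough that each encloses only its own site and none overlap, and translate each generically. By Lemma~\ref{lem:expand}(a), any two candidates for a site form a copy of $M$ with its fence.

\begin{lemma}
\label{lem:compliant}
The scaffold $K$ is compliant.
\end{lemma}

\begin{proof}
It has no $L_4$. Consider cycles of three-point lines, in which consecutive lines meet at distinct points of $K$. Among the links there is no cycle of length three or four. For a cycle using only links of the first kind follows a cycle of $G$. Any other cycle of links passes from $p_i^+$ to $p_i^-$ through some $z_i$, returns through another $z_j$, and needs further links to join these two passages.

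A cycle of length three or four outside the fences must therefore change layers. It does so along two rows, which are disjoint, so it consists of these rows and two copies of one link. In particular, there is no cycle of length three outside the fences. So the fences are the only complete quadrilaterals, and since each encloses only one other point, there is no $M$.

A copy of $B$ is too large for a fence. In it, the two straight columns form a cycle of length four with each pair of horizontal lines. So its five lines are two rows and three copies of a link, or three rows and two copies of a link. Either way it is a block. But a block has six collinear triples and $B$ has five.
\end{proof}

\begin{theorem}
Theorem~\ref{thm:orderly} also holds for compliant subsets.
\end{theorem}

\begin{proof}
Expand $K$ using the integer lists $A_i$ for $p_i^\pm$, $\{0\}$ for $q_i^\pm$, $A_w/\lambda$ for $z_w$, and $-(1-\lambda)A_e/\lambda$ for $z_e$. A consistent choice gives values $t_i$, $0$, $t_w/\lambda$, and $-(1-\lambda)t_e/\lambda$ that satisfy every link equation. By Lemmas~\ref{lem:expand}(c) and~\ref{lem:compliant}, it gives a compliant $|K|$-point subset.

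Conversely, by Lemma~\ref{lem:expand}(d), such a subset contains every fence and three points of each row. As it avoids $M$, these are two guards and one candidate. Let $t_i^\pm$ be the value chosen at $p_i^\pm$. Suppose that~\eqref{eq:signs} holds; the reversed case is symmetric. The two links through $z_w$ give $t_w^+\le t_w^-$, and the two through $z_e$ give $t_e^-\le t_e^+$. For each edge $e=uv$, therefore,
\[
t_e^+\ \le\ t_u^+*t_v^+\ \le\ t_u^-*t_v^-\ \le\ t_e^-\ \le\ t_e^+.
\]
Equality holds throughout, so the values $t_i^+$ are consistent. Again $K$ depends only on $G$ and has $\Theta(m)$ points, so the proof of Theorem~\ref{thm:orderly} applies unchanged.
\end{proof}

\section{Conclusions}

We have shown that two forbidden patterns make it hard to find a $k$-point subset, while by~\cite{EL} one pattern never does. Both of our reductions depend on exact collinearities in the solution. They do not settle the question, raised in~\cite{EL}, of whether the problem can be hard when three collinear points are forbidden. It would also be interesting to know how far the eight-point pattern $X$ can be shrunk, and whether the factor $\log k$ can be removed from the lower bound.

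\end{document}
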